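# A short proof of the uniform deterministic equivalent and of the Nadaraya–Watson rate for one-dimensional recurrent diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loukianova and Loukianov proved that the local time of a recurrent scalar diffusion has a deterministic order of growth, uniformly on compact sets. From this they deduced the rate of convergence of the Nadaraya–Watson drift estimator with a random bandwidth. We give a short proof of these results under the same hypotheses. It rests on a renewal inequality at one point, Tanaka's formula and Brownian scaling, and it does not assume the earlier tightness theorem for additive functionals.

**Résumé.** Loukianova et Loukianov ont montré que le temps local d'une diffusion scalaire récurrente possède un ordre de croissance déterministe, uniformément sur les compacts. Ils en ont déduit la vitesse de l'estimateur de Nadaraya–Watson à fenêtre aléatoire. Nous en donnons une preuve courte, sous les mêmes hypothèses, fondée sur une inégalité de renouvellement, la formule de Tanaka et l'invariance d'échelle du mouvement brownien.

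## 1. Introduction

Let $X$ be the weak solution of

$$dX_t=\sigma(X_t)\,dW_t+b(X_t)\,dt, \tag{1}$$

where $\sigma$ is continuous and strictly positive, $b$ is measurable, and both grow at most linearly. We assume that $X$ is Harris recurrent, either ergodic or null. Its invariant measure is $\mu(dx)=m(x)\,dx$, with

$$m=\frac{2q}{\sigma^2},\qquad q(x)=\exp\int_0^x\frac{2b}{\sigma^2}(y)\,dy .$$

Fix a probability $\pi$ and a bounded, compactly supported, measurable $g\ge0$ with $\mu(g)=1$. The *deterministic equivalent* of $X$ is

$$v_t=\mathbb E_\pi\int_0^t g(X_s)\,ds .$$

All limits are taken as $t\to\infty$, under $\mathbf P_\nu$ for an arbitrary initial probability $\nu$. For deterministic $a_t$, we write $Z_t=O_P(a_t)$ if $\lim_{N\to\infty}\limsup_t\mathbf P_\nu(|Z_t|>Na_t)=0$. We write $Z_t\asymp a_t$ if

$$\lim_{N\to\infty}\liminf_{t\to\infty}\mathbf P_\nu\Big(\frac1N\le\frac{Z_t}{a_t}\le N\Big)=1 .$$

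An additive functional $V$ with $0<\mathbb E_\mu V_1<\infty$ satisfies $V_t\asymp v_t$. This was discovered for Markov chains by Chen [2], and was extended to diffusions in [7] and to Harris processes in [6]. Loukianova and Loukianov [8] made the property uniform over the local times $L_t^x$ with $x$ in a compact set. They used it to show that an $\alpha$-Hölder drift can be estimated at a point with error $O_P(V_t^{-\alpha/(2\alpha+1)})$. Random rates of this kind were obtained by other methods by Delattre, Hoffmann and Kessler [4].

The proof in [8] starts from the tightness theorem of [7] and the strong Chacon–Ornstein theorem for special functionals. It obtains uniformity from an entropy inequality for martingales, the Borel–Cantelli lemma and a covering argument. It handles the random bandwidth by differentiating a stochastic integral. Here these steps are replaced by three observations.

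1. The strong Markov property at an inverse local time bounds the lower tail of the local time at one point.
2. Up to that inverse local time, Brownian scaling shrinks a compact set to a point. Uniformity then follows from mere continuity of Brownian local time.
3. Itô's formula writes the noise of the estimator as an average of increments of local time. A first moment bound therefore suffices, even for a random bandwidth.

These devices have precedents. The first is the bound for distributions that are "new better than used in expectation" (Marshall and Proschan [9]), and renewal arguments also underlie [2]. Van Zanten [11] used the reduction to Brownian local time to prove uniform laws of large numbers for ergodic diffusions. For Brownian motion itself, much finer comparisons between levels are known [3]. Removing a stochastic integral by Itô's formula is standard in the statistics of diffusions [5]. From [8] we keep the use of Tanaka's formula at two levels and the restriction of the bandwidth to an interval $[h_t/N,Nh_t]$. Our contribution is the way these ideas are combined.

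Besides Itô's formula and the strong Markov property, we use the following textbook facts.

- A continuous local martingale has jointly continuous local times, which satisfy Tanaka's formula and the occupation formula [10, Ch. VI, §1].
- A continuous local martingale $Y$ with $Y_0=0$ and $\langle Y\rangle_\infty=\infty$ equals $B_{\langle Y\rangle}$ for a standard Brownian motion $B$ [10, Ch. V, §1].
- If $V$ and $G$ are additive functionals of a Harris process with $\mathbb E_\mu V_1<\infty$ and $0<\mathbb E_\mu G_1<\infty$, then $V_t/G_t\to\mathbb E_\mu V_1/\mathbb E_\mu G_1$ almost surely, for every starting point [10, Ch. X, §3]. This ratio theorem is used only in Corollary 2.1.

Section 2 treats the local time, Section 3 the kernel functionals and Section 4 the estimator. Our Theorems 1, 2, 3 and 4 contain Theorems 3, 4, 5 and 6 of [8], respectively.

## 2. Uniform limit theorems for the local time

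Fix $x_0\in\mathbb R$ and put $S(x)=\int_{x_0}^x dy/q(y)$. The function $q$ is positive and locally Lipschitz, with $q'=bm$ almost everywhere. By the Itô–Tanaka formula, $Y=S(X)$ is a continuous local martingale with $dY_t=(\sigma/q)(X_t)\,dW_t$. Harris recurrence gives $\langle Y\rangle_\infty=\infty$. Hence $Y$ is a time-changed Brownian motion which hits $0$ and accumulates infinite local time there.

Let $\ell_t^x$ be one half of the local time of $Y$ at level $S(x)$, and write $\ell_t=\ell_t^{x_0}$. The occupation formula for $Y$ gives

$$\int_0^t f(X_s)\,ds=\int f(x)\,\ell_t^x\,\mu(dx) \tag{2}$$

for all locally bounded measurable $f$. In particular, the Tanaka–Meyer local time of $X$ is $L_t^x=2q(x)\ell_t^x$.

**Theorem 1.** *For every non-empty compact set $K$, every initial probability $\nu$ and every $N>1$,*

$$\liminf_{t\to\infty}\mathbf P_\nu\Big(\frac1N\le\inf_{x\in K}\frac{\ell_t^x}{v_t}\le\sup_{x\in K}\frac{\ell_t^x}{v_t}\le N\Big)\ge1-\frac2N .$$

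*Consequently $\inf_{x\in K}L_t^x\asymp v_t$ and $\sup_{x\in K}L_t^x\asymp v_t$.*

The proof uses three lemmas. The first deals with the level $x_0$. The second compares another level with $x_0$ in mean, and the third makes the comparison uniform in probability. Put

$$u(t)=\mathbb E_{x_0}\ell_t .$$

This is finite, by Tanaka's formula for $X$ and the linear growth of the coefficients. It increases to infinity because $\ell_\infty=\infty$.

**Lemma 2.1.** *We have $\mathbb E_\nu\ell_t\le u(t)$ and $\mathbb E_\nu\ell_t/u(t)\to1$. For every $a>0$,*

$$\limsup_{t\to\infty}\mathbf P_\nu\big(\ell_t>a\,u(t)\big)\le\frac1a,\qquad \limsup_{t\to\infty}\mathbf P_\nu\big(\ell_t\le a\,u(t)\big)\le a .$$

**Proof.** For $r\ge0$ let $\tau_r=\inf\{s:\ell_s>r\}$, which is almost surely finite. At time $\tau_r$ we have $X=x_0$ and $\ell=r$, and $\{\tau_r<t\}=\{\ell_t>r\}$. The strong Markov property gives

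$$\mathbb E_\nu(\ell_t-r)^+=\mathbb E_\nu\big[u(t-\tau_r);\ \tau_r<t\big]\le u(t)\,\mathbf P_\nu(\ell_t>r). \tag{3}$$

Taking $r=0$ shows that $\mathbb E_\nu\ell_t\le u(t)$ for every $\nu$. The first tail bound follows by Markov's inequality. It also follows that, for $s\le t$,

$$0\le u(t)-u(t-s)=\mathbb E_{x_0}\mathbb E_{X_{t-s}}\ell_s\le u(s).$$

Thus $u(t-s)/u(t)\to1$ for each fixed $s$. Bounded convergence in the equality of (3), with $r=0$, gives $\mathbb E_\nu\ell_t/u(t)\to1$. Finally, (3) with $r=a\,u(t)$ yields

$$\mathbf P_\nu\big(\ell_t>a\,u(t)\big)\ge\frac{\mathbb E_\nu\ell_t}{u(t)}-a\longrightarrow1-a. \qquad\square$$

**Lemma 2.2.** *Let $x\in\mathbb R$ and $d=|S(x)|$. For all $t\ge0$,*

$$|\mathbb E_\nu\ell_t^x-\mathbb E_\nu\ell_t|\le d,\qquad \mathbb E_\nu|\ell_t^x-\ell_t|\le d+\sqrt{2d\,(u(t)+d)} .$$

**Proof.** Suppose $x>x_0$, the other case being symmetric. Subtracting Tanaka's formulas for $Y$ at the levels $d$ and $0$ gives

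$$\ell_t^x-\ell_t=\psi(Y_t)-\psi(Y_0)+U_t,\qquad U_t=\int_0^t\mathbf 1_{\{0<Y_s\le d\}}\,dY_s,$$

where $\psi(y)=(y-d)^+-y^+\in[-d,0]$. Since $\sigma/q$ is bounded on $[x_0,x]$, the process $U$ is a centred square integrable martingale. This proves the first bound. Applying that bound at each $y\in[x_0,x]$, we get

$$\mathbb E_\nu U_t^2=2\int_{x_0}^x\mathbb E_\nu\ell_t^y\,dS(y)\le2d\,(u(t)+d).$$

The second bound follows by the Cauchy–Schwarz inequality. $\square$

By (2), $v_t=\int g(x)\,\mathbb E_\pi\ell_t^x\,\mu(dx)$. Since $g$ has compact support and $\mu(g)=1$, the two lemmas give

$$v_t=\mathbb E_\pi\ell_t+O(1)\sim u(t). \tag{4}$$

**Lemma 2.3.** *For every compact $K$, $\ \sup_{x\in K}|\ell_t^x-\ell_t|/u(t)\to0$ in $\mathbf P_\nu$-probability.*

**Proof.** Let $T$ be the hitting time of $x_0$, so that $\ell_T=0$. Put $\xi=\sup_{x\in K}\ell_T^x<\infty$ and $d=\max_K|S|$. Write $Y_{T+t}=B_{\rho_t}$, where $B$ is a standard Brownian motion and $\rho_t=\langle Y\rangle_{T+t}-\langle Y\rangle_T$. Let $\lambda_s^a$ be one half of the local time of $B$. The occupation formula and continuity in $x$ give

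$$\ell_{T+t}^x=\ell_T^x+\lambda_{\rho_t}^{S(x)} .$$

Therefore, whether $t\le T$ or $t>T$, on the event $\{\ell_t\le r\}$ we have

$$\sup_{x\in K}|\ell_t^x-\ell_t|\le\xi+\Delta(r,d),\qquad \Delta(r,d):=\sup\big\{|\lambda_s^a-\lambda_s^0|:\ |a|\le d,\ \lambda_s^0\le r\big\}.$$

The Brownian motion $B_{r^2s}/r$ has half local times $\lambda_{r^2s}^{ra}/r$. So $\Delta(r,d)/r$ has the same law as $\Delta(1,d/r)$. The latter tends to $0$ almost surely as $r\to\infty$, because $\lambda$ is jointly continuous and $\{s:\lambda_s^0\le1\}$ is compact.

Take $r=Nu(t)$ with $N$ fixed. Then $(\xi+\Delta(r,d))/u(t)\to0$ in probability. Hence, for every $\varepsilon>0$,

$$\limsup_{t\to\infty}\mathbf P_\nu\Big(\sup_{x\in K}|\ell_t^x-\ell_t|>\varepsilon u(t)\Big)\le\limsup_{t\to\infty}\mathbf P_\nu\big(\ell_t>Nu(t)\big)\le\frac1N .$$

Now let $N\to\infty$. $\square$

**Proof of Theorem 1.** Let $0<\varepsilon<N$. By (4) and Lemma 2.3, with probability tending to one, all the ratios $\ell_t^x/v_t$ with $x\in K$ lie within $\varepsilon$ of $\ell_t/u(t)$. Here we also use that $\ell_t/u(t)=O_P(1)$. By Lemma 2.1, the probability that some ratio lies outside $[1/N,N]$ has upper limit at most

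$$\Big(\frac1N+\varepsilon\Big)+\frac1{N-\varepsilon}.$$

Let $\varepsilon\to0$. The statement about $L_t^x=2q(x)\ell_t^x$ follows because $q$ is continuous and positive. $\square$

**Theorem 2.** *For every initial probability $\nu$, $\ \mathbb E_\nu L_t^x/v_t\to\sigma^2(x)m(x)$ uniformly on compact sets.*

**Proof.** Lemmas 2.1 and 2.2, together with (4), show that $\mathbb E_\nu\ell_t^x/v_t\to1$ uniformly on compact sets. Multiply by $2q(x)=\sigma^2(x)m(x)$. $\square$

**Corollary 2.1.** *Every additive functional $V$ with $0<\mathbb E_\mu V_1<\infty$ satisfies $V_t\asymp v_t$.*

**Proof.** By (2), $G_t=\int_0^tg(X_s)\,ds$ is an average of the $\ell_t^x$ over the support of $g$. Theorem 1 gives $G_t\asymp v_t$, and the ratio theorem gives $V_t/G_t\to\mathbb E_\mu V_1$ almost surely. $\square$

**Remark 2.1.** Our class of functions $g$ is the one fixed in Section 2 of [8]. One may also define $v_t$ from any special function with $\mu(g)=1$. By the strong Chacon–Ornstein theorem (see [1], and [8, Theorem 2] for the statement), this multiplies $v_t$ by a factor tending to $1$, which changes none of our statements.

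## 3. Kernel functionals with deterministic or random bandwidth

Let $\phi\ge0$ be a $\mathcal C^1$ function on $\mathbb R$, supported in $[-1,1]$, with integral $1$. Fix $\delta>0$ and put $K_\delta=[x_0-\delta,x_0+\delta]$. For $0<h\le\delta$ set $f_h(x)=\phi((x-x_0)/h)$ and

$$A_t^h=\int_0^tf_h(X_s)\,ds,\qquad M_t^h=\int_0^tf_h(X_s)\sigma(X_s)\,dW_s .$$

By (2),

$$\frac{A_t^h}{h}=\int_{-1}^1\phi(y)\,m(x_0+hy)\,\ell_t^{x_0+hy}\,dy, \tag{5}$$

and the right-hand side defines $A_t^h/h$ at $h=0$ as well. Below, $C$ denotes constants that do not depend on $t$, $h$ or $x$.

**Theorem 3.** *For every initial probability $\nu$,*

$$\inf_{h\in[0,\delta]}\frac{A_t^h}{h}\asymp v_t\qquad\text{and}\qquad\sup_{h\in[0,\delta]}\frac{A_t^h}{h}\asymp v_t .$$

**Proof.** Formula (5) is an average of values of $m(x)\ell_t^x$ over $K_\delta$, and $m$ is continuous and positive. Apply Theorem 1. $\square$

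As in [8], a random bandwidth is substituted into the version of $M_t^h$ that is continuous in $h$. The next lemma constructs this version and bounds it pathwise.

**Lemma 3.1.** *There is a version of $(M_t^h)_{0<h\le\delta}$ that is continuous in $h$. It satisfies, simultaneously for all $h\in(0,\delta]$,*

$$|M_t^h|\le h+\frac Ch\int_{x_0-h}^{x_0+h}|\ell_t^x-\ell_t|\,dx. \tag{6}$$

**Proof.** Let $F_h(x)=\int_{-\infty}^xf_h(y)\,dy$, so that $F_h$ is $\mathcal C^2$ and $0\le F_h\le h$. We have $(bf_h+\frac12\sigma^2f_h')\,m=(qf_h)'$ almost everywhere, and this function has integral zero. Itô's formula and (2) therefore give

$$M_t^h=F_h(X_t)-F_h(X_0)-\int(qf_h)'(x)\,(\ell_t^x-\ell_t)\,dx .$$

The right-hand side is continuous in $h$ by dominated convergence, and we take it as our version. The function $(qf_h)'$ vanishes outside $[x_0-h,x_0+h]$ and is bounded by $C/h$. This gives (6). $\square$

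**Corollary 3.1.** *Let $h_t\in(0,\delta]$ be deterministic, and let $H_t\in(0,\delta]$ be random variables with $H_t\asymp h_t$. Then*

$$A_t^{H_t}\asymp h_tv_t\qquad\text{and}\qquad M_t^{H_t}=O_P\big(\sqrt{h_tv_t}\big).$$

**Proof.** The first assertion follows from Theorem 3. For the second, fix $N>1$ and put $k_t=(Nh_t)\wedge\delta$. On the event $\Omega_{t,N}=\{h_t/N\le H_t\le Nh_t\}$, inequality (6) gives

$$|M_t^{H_t}|\le Z_t:=k_t+\frac{CN}{h_t}\int_{x_0-k_t}^{x_0+k_t}|\ell_t^x-\ell_t|\,dx .$$

On $K_\delta$ we have $|S(x)|\le C|x-x_0|$. So Lemma 2.2 and (4) give, for large $t$,

$$\mathbb E_\nu|\ell_t^x-\ell_t|\le C\sqrt{|x-x_0|\,v_t},\qquad x\in K_\delta .$$

Since also $k_t\le\sqrt{\delta Nh_t}$, we obtain $\mathbb E_\nu Z_t\le C_N\sqrt{h_tv_t}$ for large $t$, with $C_N$ independent of $t$. By Markov's inequality,

$$\limsup_{t\to\infty}\mathbf P_\nu\big(|M_t^{H_t}|>a\sqrt{h_tv_t}\big)\le\frac{C_N}a+\limsup_{t\to\infty}\mathbf P_\nu(\Omega_{t,N}^c).$$

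Let $a\to\infty$ and then $N\to\infty$. $\square$

## 4. Application to drift estimation

Suppose now that, for some $\alpha\in(0,1]$ and $\gamma>0$,

$$|b(x)-b(x_0)|\le\gamma|x-x_0|^\alpha,\qquad x\in K_\delta .$$

The Nadaraya–Watson estimator of $b(x_0)$ is

$$\hat b^h_{x_0,t}=\frac1{A_t^h}\int_0^tf_h(X_s)\,dX_s=\frac1{A_t^h}\Big(M_t^h+\int_0^t(f_hb)(X_s)\,ds\Big),$$

with the value $0$ if $A_t^h=0$. Let $V$ be any additive functional with $0<\mathbb E_\mu V_1<\infty$, and put

$$H_t=V_t^{-1/(2\alpha+1)}\wedge\delta,\qquad R_t=V_t^{\alpha/(2\alpha+1)},\qquad h_t=v_t^{-1/(2\alpha+1)}\wedge\delta,\qquad r_t=v_t^{\alpha/(2\alpha+1)} .$$

**Theorem 4.** *For every initial probability $\nu$,*

$$\lim_{N\to\infty}\limsup_{t\to\infty}\mathbf P_\nu\Big(R_t\,\big|\hat b^{H_t}_{x_0,t}-b(x_0)\big|>N\Big)=0 .$$

*The same holds with $(h_t,r_t)$ in place of $(H_t,R_t)$.*

**Proof.** Corollary 2.1 gives $H_t\asymp h_t$ and $R_t\asymp r_t$. By Corollary 3.1, $A_t^{H_t}>0$ with probability tending to one. On that event the Hölder condition gives

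$$\big|\hat b^{H_t}_{x_0,t}-b(x_0)\big|\le\gamma H_t^\alpha+\frac{|M_t^{H_t}|}{A_t^{H_t}} .$$

By Corollary 3.1 again, the right-hand side is $O_P\big(h_t^\alpha+(h_tv_t)^{-1/2}\big)$. For large $t$ we have $h_t^\alpha=(h_tv_t)^{-1/2}=1/r_t$, which proves the first claim. The same argument with $H_t=h_t$ proves the second. $\square$
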